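\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Harmonic morphisms on conformally flat manifolds]
{An elementary proof of Pantilie's theorem on harmonic morphisms
from conformally flat manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pantilie proved that a harmonic morphism with one-dimensional fibres from a
real-analytic conformally flat manifold of dimension at least four either is
of Killing type, or has an integrable horizontal distribution whose leaves,
suitably rescaled, have constant curvature. We give a short proof that uses
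the curvature of neither the domain nor the target. In flat coordinates the
dichotomy reduces to the fact that a nonzero affine function has no triple
root. The proof also removes the hypothesis of real-analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Manifolds, metrics and maps are $C^\infty$, and manifolds are connected. A
\emph{harmonic morphism} is a map between Riemannian manifolds that pulls
back local harmonic functions to harmonic functions.

Let $\varphi\colon(M^{n+1},g)\to(N^n,h)$ be a nonconstant harmonic morphism,
$n\ge3$. By the theorem of Fuglede and Ishihara \cite{F,I}, wherever
$d\varphi\neq0$ it maps the \emph{horizontal space}
$\Hor=(\ker d\varphi)^\perp$ onto the tangent space of $N$, multiplying
lengths by a factor $\lambda>0$ called the \emph{dilation}. At such regular
points, the \emph{fundamental vector field} $V$ is defined up to sign by
\[
 d\varphi(V)=0,\qquad g(V,V)=\lambda^{2n-4}.
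\]
One says that $\varphi$ is of \emph{Killing type} if $V$ is a Killing field.
As usual, statements about $V$ and $\Hor$ refer to the set of regular points.

\begin{theorem}
Let $\varphi\colon(M^{n+1},g)\to(N^n,h)$, $n\geq3$, be a nonconstant
harmonic morphism with dilation $\lambda$. If $(M,g)$ is locally conformally
flat, then at least one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi$ is of Killing type;
\item[(ii)] $\Hor$ is integrable, and each of its leaves has constant
curvature in the metric induced by $\lambda^{-2n+4}g$.
\end{enumerate}
\end{theorem}

\subsection*{Previous results}
Bryant \cite{Br} classified the harmonic morphisms with one-dimensional
fibres from spaces of constant curvature of dimension at least four. Einstein
domains were treated by Pantilie and Wood \cite{PW} in dimension at least
five, and by Pantilie \cite{P4} in dimension four.

For real-analytic $(M,g)$, the theorem above is due to Pantilie
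\cite[Theorem~3.1]{P}. For smooth metrics, his argument gives the alternative
on each component of a dense open set, and he obtains it globally when $N$ is
also conformally flat \cite[Corollary~3.4 and its proof]{P}.

His is the only earlier proof I know. It starts from three long formulas,
quoted from his thesis, for the full curvature tensor of $M$ in terms of
$\lambda$, the integrability tensor of $\Hor$ and the curvature of $N$. These
are inserted into a criterion for the vanishing of the Weyl tensor in terms
of isotropic planes, and the resulting equations are differentiated along the
fibres. The proof also uses the analyticity theorem of \cite{PW} and
isotropic geodesic fields on the complexification of $N$.

\subsection*{What is new}
The proof below needs no curvature formulas for $M$ or $N$, no Weyl tensor,
no geodesic fields and no analyticity theorem. It works with a single
first-order equation, \eqref{main} below, for a vector field on an open
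subset of $\R^{n+1}$. The main new step is the lemma in Section~3, a short
computation in two variables that covers all $n\ge3$ at once. As a
by-product, the global alternative holds for smooth metrics, with no
assumption on $N$.

Three ideas are borrowed. The identity $\Lie_V\theta=0$ in Section~2, which
we reprove, is Bryant's \cite[Theorem~1]{Br}. The pair of isotropic planes in
Section~3 is the pair on which Pantilie evaluates the curvature tensor.
Identity \eqref{SV} is Saint-Venant's compatibility condition from plane
elasticity.

\subsection*{Background facts used}
Every covector on $N$ is the differential of a local harmonic function
(see \cite{I,BW}). The critical points of $\varphi$ are isolated
(Baird \cite{Ba}; see also \cite{BW}). We need this only to know that the
regular set is connected, and from now on \emph{we replace $M$ by the regular
set}. We also use three textbook facts of Euclidean geometry.
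\begin{enumerate}
\item[(E1)] A conformal vector field on a connected open subset of $\R^m$,
$m\ge3$, is polynomial (Liouville).
\item[(E2)] A connected totally umbilical hypersurface of $\R^m$, $m\ge3$, is
part of a hyperplane or a sphere.
\item[(E3)] If $w=A|x|^2+\ip{B}{x}+C$ on $\R^n$, then $|dx|^2/w^2$ has
constant curvature $4AC-|B|^2$ on $\{w\neq0\}$.
\end{enumerate}

\section{The equation in flat coordinates}

Put $\theta=g(V,\cdot)/g(V,V)$, so that $\theta(V)=1$, $\ker\theta=\Hor$ and
\begin{equation}\label{metric}
 g=\lambda^{-2}\varphi^*h+\lambda^{2n-4}\theta^2 .
\end{equation}
For a local function $f$ on $N$, this gives
\[
 *_g\,d(f\circ\varphi)=\pm\,\theta\wedge\varphi^*(*_h\,df),
\]
since the power of $\lambda$ that appears is $1+(n-2)-(n-1)=0$. If $f$ is
harmonic, then $*_h\,df$ and the left side are both closed. Applying $d$ and
contracting with $V$, we get
\[
 (\iota_Vd\theta)\wedge\varphi^*(*_h\,df)=0 .
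\]
At any given point, $\iota_Vd\theta$ annihilates $V$ and $*_h\,df$ is an
arbitrary $(n-1)$-covector on $N$. Hence $\Lie_V\theta=\iota_Vd\theta=0$.
Since also $\Lie_V\varphi^*h=0$, formula \eqref{metric} yields
\begin{equation}\label{lie}
 \Lie_Vg=2V(\log\lambda)\,\bigl(-g+(n-1)\lambda^{2n-4}\theta^2\bigr).
\end{equation}
In particular, (i) holds if $V(\lambda)\equiv0$.

Now take a \emph{flat chart}, that is, coordinates $x_0,\dots,x_n$ in which
$g=e^{2u}|dx|^2$, and fix the sign of $V$ locally. Write $\ip{\cdot}{\cdot}$
and $|\cdot|$ for the Euclidean product and norm. Then
\begin{equation}\label{flat}
 \theta=\frac{\ip{V}{dx}}{|V|^2},\qquad
 \lambda^{-2n+4}g=\frac{|dx|^2}{|V|^2},
\end{equation}
and \eqref{lie} becomes
\begin{equation}\label{main}
 \boxed{\ \partial_jV_k+\partial_kV_j=2a\,\delta_{jk}+2b\,V_jV_k\ }
\end{equation}
with $a=-V(u+\log\lambda)$ and $b=(n-1)V(\log\lambda)/|V|^2$. Note that $b$
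vanishes exactly where $V(\lambda)$ does.

\section{The dichotomy at a point}

On an isotropic plane the term $a\,\delta_{jk}$ disappears from \eqref{main}.
The following lemma deals with what remains. Isotropic planes are complex, so
we state it for formal power series. Subscripts $s,t$ denote derivatives.

\begin{lemma}
Suppose that $p,q,b\in\C[[s,t]]$ satisfy $p(0,0)=0$ and
\begin{equation}\label{plane}
 p_s=bp^2,\qquad p_t+q_s=2bpq,\qquad q_t=bq^2 .
\end{equation}
Then, on $t=0$, both $q$ and $bq^3$ are polynomials in $s$ of degree at most
one.
\end{lemma}

\begin{proof}
If $p(s,0)$ vanished to finite order $k\ge1$, then on $t=0$ the two sides of
$p_s=bp^2$ would have orders $k-1$ and at least $2k$. So $p(s,0)=0$. Writing
a prime for $d/ds$, we therefore have, on $t=0$,
\[
 p=0,\qquad p_t=-q',\qquad q''=-p_{st}=-(bp^2)_t=0 .
\]
Next, since mixed partial derivatives commute, \eqref{plane} implies
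\begin{equation}\label{SV}
 (bp^2)_{tt}-(2bpq)_{st}+(bq^2)_{ss}=0 .
\end{equation}
On $t=0$ this reads
\[
 0=2b(q')^2+(2bqq')'+(bq^2)''=b''q^2+6b'qq'+6b(q')^2 .
\]
Multiplying by $q$ gives $(bq^3)''=0$.
\end{proof}

\begin{proposition}
At each point of $M$, either $V(\lambda)=0$ or $\theta\wedge d\theta=0$.
\end{proposition}

\begin{proof}
Centre a flat chart at the point and suppose that $b(0)\ne0$. Let $X,X'$ be
any Euclidean-orthonormal pair in $\Hor$ at $0$. It suffices to show that
$\ip{\partial_XV}{X'}=0$ at $0$, because then \eqref{flat} gives
\[
 d\theta(X,X')=|V|^{-2}\bigl(\ip{\partial_XV}{X'}-\ip{\partial_{X'}V}{X}\bigr)=0 .
\]

Since $n\ge3$, an orthogonal change of coordinates makes $X=e_1$, $X'=e_3$
and $V(0)=c\,e_0$, with $c\neq0$. Extend $\ip{\cdot}{\cdot}$
complex-bilinearly, and put
\[
 Y=e_1+ie_2,\qquad Z_\pm=e_0\pm ie_3,\qquad
 p=\ip{V}{Y},\qquad q_\pm=\ip{V}{Z_\pm}.
\]
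Then $p(0)=0$ and $q_\pm(0)=c$. For either choice of sign we have
$\ip YY=\ip{Y}{Z_\pm}=\ip{Z_\pm}{Z_\pm}=0$, so \eqref{main} gives
\[
 \partial_Yp=bp^2,\qquad
 \partial_{Z_\pm}p+\partial_Yq_\pm=2bpq_\pm,\qquad
 \partial_{Z_\pm}q_\pm=bq_\pm^2 .
\]
Take Taylor series at $0$ and substitute $x=sY+tZ_\pm$. This operation is a
ring homomorphism to $\C[[s,t]]$, and it turns $\partial_Y,\partial_{Z_\pm}$
into $\partial_s,\partial_t$. So the lemma applies. It shows that the formal
series
\[
 Q_\pm(s)=q_\pm(sY),\qquad L_\pm(s)=b(sY)\,Q_\pm(s)^3
\]
are polynomials of degree at most one. All four are nonzero at $s=0$. The
factor $b(sY)$ is the same for both signs, so
\[
 L_+\,Q_-^3=L_-\,Q_+^3 .
\]
A root of $Q_+$ that is not a root of $Q_-$ would be at least a triple root
of $L_+$, which is impossible. By symmetry, $Q_+$ and $Q_-$ have the same
roots. As $Q_+(0)=Q_-(0)\neq0$, they are equal. The coefficient of $s$ in
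$Q_+-Q_-$ is $2i(\partial_1V_3+i\,\partial_2V_3)(0)$, and $V$ is real. Hence
$\partial_1V_3(0)=0$, as required.
\end{proof}

\section{Proof of the theorem}

\subsection*{The dichotomy is global}
Let $U$ be the open set of points at which $\theta\wedge d\theta$ does not
vanish to infinite order. The points where $\theta\wedge d\theta\ne0$ are
dense in $U$, so $V(\lambda)=0$ on $U$ by the proposition.

We claim that $U$ is closed. Let $D$ be a ball in a flat chart that meets
$U$, and let $W$ be a component of $D\cap U$. On $W$ we have $b=0$, so $V$ is
conformal by \eqref{main}, hence polynomial by (E1). With
$\omega=\ip{V}{dx}$, the smooth form
\[
 \omega\wedge d\omega=|V|^4\,\theta\wedge d\theta
\]
on $D$ therefore restricts to a nonzero polynomial form on $W$. Some partial
derivative, possibly of order zero, of one of its coefficients is then a
nonzero constant on $W$, and so also on the closure of $W$ in $D$. This
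closure thus lies in $U$, and hence equals $W$. So $W=D$, which proves the
claim.

Since $M$ is connected, $U=M$ or $U=\emptyset$. If $U=M$, then
$V(\lambda)\equiv0$ and (i) holds by \eqref{lie}. If $U=\emptyset$, then
$\theta\wedge d\theta\equiv0$ and $\Hor$ is integrable. It remains to examine
the leaves in this case.

\subsection*{The leaves}
In a flat chart, $V$ is normal to the leaves, so $\ip{\partial_XV}{X'}$ is
symmetric in $X,X'\in\Hor$. By \eqref{main} it equals $a\ip{X}{X'}$. Thus the
leaves are totally umbilical. By (E2), after composing the chart with a
M\"obius transformation, we may assume that a given leaf is $\{x_0=0\}$ near
a given point. The new chart is again flat, so \eqref{flat} and \eqref{main}
hold in it.

Let $j,k\ge1$. Along the leaf $V_k=0$, so \eqref{main} gives
$\partial_kV_0=-\partial_0V_k$ there. Differentiate along the leaf,
symmetrize, and use \eqref{main} again:
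\[
 \partial_j\partial_kV_0
 =-\tfrac12\,\partial_0(\partial_jV_k+\partial_kV_j)
 =-\partial_0(a\,\delta_{jk}+b\,V_jV_k)
 =-(\partial_0a)\,\delta_{jk}
 \qquad\text{on }\{x_0=0\}.
\]
So $w=V_0|_{x_0=0}$ satisfies $\partial_j\partial_kw=2A\,\delta_{jk}$ for
some function $A$. Taking $k\ne j$ gives
$2\,\partial_jA=\partial_k(\partial_j\partial_kw)=0$. Hence, locally,
$w=A|x|^2+\ip Bx+C$ with constant coefficients. By \eqref{flat}, the metric
induced on the leaf by $\lambda^{-2n+4}g$ is $|dx|^2/w^2$. By (E3) its
curvature is locally constant, and so it is constant on the connected leaf.
Thus (ii) holds. \qed

\end{document}
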